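\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\lw}{\overleftarrow{\omega}}
\newcommand{\rw}{\overrightarrow{\omega}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\begin{document}

\begin{center}
\Large\bf Spatial growth-fragmentations and excursions\\ of general L\'evy processes from hyperplanes
\end{center}
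\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} Da Silva and Pardo showed that slicing a half-space excursion at all heights produces a spatial growth-fragmentation, when the height is a Brownian motion and the horizontal motion is an independent isotropic stable process. We prove such a result for every L\'evy process in $\R^d$ that does not return to its starting point and whose height is neither monotone nor compound Poisson. We assume no isotropy, scaling, independence or absolute continuity, and the height may jump in both directions. The size of an excursion then records two depths besides the horizontal displacement. We identify the spine and the splitting rates in terms of ladder processes. For Brownian heights and horizontal motions with densities, including anisotropic stable ones, we also obtain the cell process explicitly.
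\par}

\section{Introduction and main results}

Consider a L\'evy process $Y=(X,Z)$ in $\R^{d-1}\times\R$, $d\ge2$, indexed by $\R$ and with $Y_0=0$. We call $Z$ the \emph{height} and $X$ the \emph{horizontal motion}. Cutting an excursion of $Y$ in the upper half-space with the hyperplane at height $a$ leaves a countable family of excursions above level $a$. These shrink and split as $a$ increases.

Da Silva and Pardo \cite[Theorems 1.1 and 1.2]{DP} studied the horizontal displacements of these excursions when $Z$ is a Brownian motion and $X$ is an independent isotropic $\alpha$-stable process, $0<\alpha\le2$. They found a spatial self-similar growth-fragmentation in $\R^{d-1}$ with an isotropic $\frac\alpha2$-stable spine. Their argument uses isotropy, scaling, the independence of $X$ and $Z$, and the continuity of $Z$. We remove all four hypotheses and assume only the following.
\begin{center}
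\textbf{(H)}\quad \emph{$Z$ is neither monotone nor compound Poisson, and $\Pb(\exists t>0: Y_t=0)=0$.}
\end{center}
By the theorem of Kesten and Bretagnolle \cite{Kes,Bre}, the last condition holds unless $Y$ is the sum of a process moving on a line and an independent compound Poisson process. None of the conditions can simply be dropped. A monotone height has no excursions, a lattice height has non-binary splits, and if $X\equiv0$ and $Z$ is Brownian then all displacements vanish. We speak of the \emph{regular case} when $0$ is regular for both open half-lines for $Z$. This includes every height of unbounded variation.

Put $Z^*_t=Z_{t-}\wedge Z_t$. An \emph{excursion above level $a$} corresponds to a bounded component $(\sigma,\tau)$ of the open set $\{Z^*>a\}$. Its \emph{entry point} is $Y_\sigma$ if $Z_\sigma\le a$, and $Y_{\sigma-}$ otherwise. Its \emph{exit point} is $Y_{\tau-}$ if $Z_{\tau-}\le a$, and $Y_\tau$ otherwise. The excursion $e$ is the path from the entry point to the exit point, translated so that it starts at time $0$ and horizontal position $0$, and so that level $a$ becomes level $0$. Its duration is $R(e)=\tau-\sigma$. Its \emph{size} is
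\[
\Delta e=(x,u,v)\in\R^{d-1}\times\R_+\times\R_+\subset\R^{d+1},
\]
where $x$ is the horizontal displacement from entry to exit, and $u,v$ are the depths of the entry and exit points below level $a$. If $Z$ is continuous, then $u=v=0$ and this is the size used in \cite{DP}. The excursion measure is
\begin{equation}\label{eq:n}
\n_+(F)=\int_\R\dd a\;\Eb\Big[\sum_{e\text{ above }a}\one_{\{\sigma(e)\in[0,1]\}}F(e)\Big].
\end{equation}
In the setting of \cite{DP} it is the usual It\^o measure.

Under $\n_+$, let $(e^a_i,i\ge1)$ be the excursions of $e$ above level $a\ge0$, ranked by decreasing norm of their sizes, with ties broken from left to right. Let $S^a_i(b)$, $0\le b\le a$, be the size of the excursion above $b$ that contains $e_i^a$. Let $\Gcal_a$ be generated by the sizes, the order and the inclusion relations of the excursions above all levels $b\le a$. Following the larger piece at every split defines the \emph{locally largest cell} (Section \ref{sec:slicing}). Growth-fragmentations are defined in Section \ref{sec:GF}.

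\begin{Thm}\label{thm:main}
Assume \textbf{\emph{(H)}}. The measure $\nu=\n_+(\Delta e\in\cdot)$ is $\sigma$-finite and does not charge $0$. There is a disintegration $\n_+=\int\nu(\dd s)\gamma_s$ over the size with the following properties, where $P_s$ is the law of the locally largest cell under $\gamma_s$.
\begin{enumerate}
\item[(i)] For $\nu$-almost every $s$, under $\gamma_s$, the process $(\Delta e^a_i,i\ge1)_{a\ge0}$ is the spatial growth-fragmentation in $\R^{d+1}$ driven by the kernel $P$ and started from $s$. In the regular case, every jump of a cell is a birth.
\item[(ii)] For every $a\ge0$, under $\n_+$ and given $\Gcal_a$, the excursions $e^a_i$ are independent with laws $\gamma_{\Delta e_i^a}$. Thus cells evolve in a time-homogeneous Markovian way: a cell of size $s$ at level $a$ continues according to $P_s$, whatever its past.
\end{enumerate}
\end{Thm}

In this generality $\gamma_s$ is only determined up to null sets. This is why (i) holds for almost every $s$ and (ii) is stated under $\n_+$; we claim no Feller or strong Markov property. Note that all daughter cells are born in $\{uv=0\}$, a set which is often $\nu$-negligible. Finding the right $\gamma_s$ there is part of the proof.

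We next describe the law of the process. For $h>0$, let $H(h)=(H^X(h),H^Z(h))$ and $\wh H(h)$ be the first points at or below height $-h$ met by $Y$ when time runs from $0$ forwards and backwards respectively (left limits count as points). Set $H(h)=\wh H(h)=0$ for $h\le0$. For $s=(x,u,v)$ and $b\ge0$, put
\[
\Sigma_s(b)=\big(x+H^X(b-v)-\wh H^X(b-u),\ \ u-b-\wh H^Z(b-u),\ \ v-b-H^Z(b-v)\big).
\]
Let $q_a(s)$ be the probability that the two points in $\Sigma_s(a)$ exist; it equals $1$ if $Z$ oscillates. Throughout, a term involving a point that does not exist or an unbounded excursion counts as zero. Finally, let $\mu$ and $\wh\mu$ be the images under $\Delta$ of the It\^o measures of the excursions above the running infimum of the height, in forward and backward time. Their normalisation is fixed in Proposition \ref{prop:dis}.

\begin{Thm}\label{thm:spine}
Assume \textbf{\emph{(H)}}. For $a>0$ and nonnegative measurable $F$,
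\[
\n_+\Big[\sum_iF\big(S^a_i(a-b),0\le b\le a\big)\Big]=\int\nu(\dd s)\,\Eb\big[F(\Sigma_s(b),0\le b\le a)\big].
\]
If $a$ denotes the level of a split and $s',s''$ the sizes of its left and right pieces, then for nonnegative measurable $\phi$,
\[
\n_+\Big[\sum_{\text{splits}}\phi(a,s',s'')\Big]=\int_0^\infty\dd a\iint\wh\mu(\dd s')\,\mu(\dd s'')\,q_a(s'+s'')\,\phi(a,s',s'').
\]
\end{Thm}

The mean measure of the sizes at level $a$ is therefore $q_a(s)\nu(\dd s)$, and the splitting rates are obtained by disintegrating $\wh\mu\otimes\mu$ over $s'+s''$ with respect to $\nu$.

Now let $Z$ be a standard Brownian motion. Let $X$ be independent of $Z$, with $\Eb[\mathrm e^{i\xi\cdot X_r}]=\mathrm e^{-r\Psi(\xi)}$ and bounded continuous densities $p_r$, $r>0$. The depths vanish, so sizes lie in $\R^{d-1}$. Write $\Pb_r^{0\to x}$ for the law of a bridge of $X$, and $\Pi_r$ for that of a Brownian excursion of duration $r$. Set
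\[
\varrho(x)=\int_0^\infty\frac{p_r(x)\,\dd r}{2\sqrt{2\pi r^3}},\qquad
\gamma_x=\frac1{\varrho(x)}\int_0^\infty\frac{p_r(x)\,\dd r}{2\sqrt{2\pi r^3}}\;\Pb_r^{0\to x}\otimes\Pi_r ,
\]
where $\gamma_x$ is defined for $x\in E=\{x\ne0:0<\varrho(x)<\infty\}$. Under $\mathtt P_x$, let $\Lambda$ be the L\'evy process started from $x$ with characteristic exponent $\xi\mapsto2\sqrt{2\Psi(-\xi)}$.

\begin{Thm}\label{thm:BM}
For every $x\in E$, under $\gamma_x$, the process $(\Delta e^a_i,i\ge1)_{a\ge0}$ is the spatial growth-fragmentation in $\R^{d-1}$ driven by the Markov process $\Xi$ with law
\begin{equation}\label{eq:cell}
P_x\big[F(\Xi(b),b\le a);\,a<\zeta\big]=\mathtt E_x\Big[\frac{\varrho(\Lambda_a)}{\varrho(x)}F(\Lambda_b,b\le a);\ |\Lambda_b|\ge|\Lambda_b-\Lambda_{b-}|\ \ \forall b\le a\Big],
\end{equation}
and every jump is a birth. Its spine is $\Lambda$, in the sense that
\begin{equation}\label{eq:BMspine}
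\varrho(x)\,\gamma_x\Big[\sum_iF(S_i^a(b),b\le a)\Big]=\mathtt E_x\big[\varrho(\Lambda_a)F(\Lambda_b,b\le a)\big].
\end{equation}
If $\varrho>0$ almost everywhere, then $\sum_i1/\varrho(\Delta e^a_i)$ is a $(\Gcal_a)$-martingale. If $X$ is strictly $\alpha$-stable, isotropic or not, then $\Xi$ is self-similar with index $\frac\alpha2$, the increments of $\Lambda$ are strictly $\frac\alpha2$-stable, and $1/\varrho(x)=|x|^{d-1+\alpha/2}/\varrho(x/|x|)$.
\end{Thm}

For isotropic $X$ this gives back the two theorems of \cite{DP}, together with the law of the cell process. For anisotropic $X$, the martingale carries an angular factor of the kind anticipated in \cite[Section 4.3]{DP}. Our last result concerns stable heights, and shows that the depths are really needed.

\begin{Prop}\label{prop:stable}
\emph{(i)} If $Y$ is strictly stable and satisfies \textbf{\emph{(H)}}, the kernel in Theorem \ref{thm:main} can be chosen so that the growth-fragmentation is self-similar with index $1$.

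\emph{(ii)} If $Y$ is isotropic $\alpha$-stable in $\R^d$ with $\alpha<2$, then under $\n_+$ the multiset of horizontal displacements alone is not a time-homogeneous Markov process with $\sigma$-finite initial law.
\end{Prop}

\medskip
\noindent{\bf Related works.} Markovian growth-fragmentations are due to Bertoin \cite{Ber17}. The locally largest cell and the spinal description are developed in \cite{BBCK}. Slicing at heights, with durations as sizes, appears in \cite{Ber02,Mie}, and the genealogy coded by a height without negative jumps is studied in \cite{Lam}.

The closest results are \cite{DP} and its planar predecessors \cite{AD,DS}, all with a Brownian height. From A\"id\'ekon and Da Silva \cite{AD}, who build on Le Gall and Riera \cite{LR}, we borrow the plan of combining Bismut's description with the locally largest excursion. Proposition \ref{prop:loop} extends the absence of loops proved in \cite{AD,DP} by a different argument, since the explicit stable processes used there are not available here. The product structure in Proposition \ref{prop:dis} is a form of the splitting at the infimum of Greenwood and Pitman \cite{GP}; see \cite{IT,KMP} for multidimensional versions.

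\medskip
Section \ref{sec:levy} gathers the facts on L\'evy processes that we need, and Section \ref{sec:GF} recalls the construction of growth-fragmentations. Theorems \ref{thm:main} and \ref{thm:spine} are proved in Section \ref{sec:exc}. Section \ref{sec:ex} treats Brownian and stable heights.

\section{L\'evy processes and their local minima}\label{sec:levy}

From now on we assume \textbf{(H)}. Let $\Pi$ be the L\'evy measure of $Y$. The backward process $\wh Y_t=Y_{(-t)-}$, $t\ge0$, is independent of the forward process $(Y_t,t\ge0)$ and is distributed as its negative. Hats always refer to the backward process.

\medskip
\noindent\textbf{Local minima.} A \emph{local minimum} is a time $m$ at which $Z^*$ has a (weak) local minimum. Its \emph{level} is $Z^*_m$.

\begin{Lem}\label{lem:generic}
Almost surely, the following hold.
\begin{enumerate}
\item[(a)] Distinct local minima have distinct levels.
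\item[(b)] If $m$ is a local minimum and $t\ne m$ is a jump time of $Y$, then $Z^*_m\notin\{Z_{t-},Z_t\}$.
\item[(c)] If $Y$ jumps at a local minimum, then so does $Z$.
\item[(d)] In the regular case, for every jump time $t$ of $Y$, the height takes values below $Z_{t-}$ arbitrarily shortly before $t$, and values below $Z_t$ arbitrarily shortly after $t$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $Z$ is not compound Poisson, \cite[Proposition I.15]{Ber} gives
\begin{equation}\label{eq:diffuse}
\int_0^\infty\Pb(Z_t=z)\,\dd t=0\qquad\text{for all }z\in\R.
\end{equation}
If (a) fails, then $\inf_{[p,q]}Z=\inf_{[p',p'+r]}Z$ for a set of $(p,q,p',r)$ with $p<q<p'$ of positive Lebesgue measure. This equality says that $Z_{p'}-Z_q$ equals an independent variable whose law does not depend on $p'$. By \eqref{eq:diffuse} and Fubini's theorem, the set is almost surely negligible. This proves (a). In particular local minima are countable, so a fixed time is almost surely not one of them.

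For the rest we use the Mecke formula: the expectation of a sum over jump times is computed by adding a jump $y$ at time $t$ and integrating against $\dd t\,\Pi(\dd y)$. Fix rationals $p<q$. For $t\notin[p,q]$, the event that $Z_{t-}$ or $Z_t$ equals $\inf_{[p,q]}Z$ prescribes the increment of $Z$ between $t$ and $[p,q]$. By \eqref{eq:diffuse} it is negligible for almost every $t$, which gives (b). Adding a horizontal jump does not change $Z$, which gives (c). Finally (d) is the regularity of $0$, applied on both sides of the fixed time $t$.
\end{proof}

By (a), a local minimum at level $a$ is the common endpoint of two components of $\{Z^*>a\}$. When both are bounded we call it a \emph{split}, and the two excursions $f',f''$ are its left and right \emph{children}. By (c), the exit point of $f'$ is the entry point of $f''$, and it has height $a$.

\medskip
\noindent\textbf{Excursions above the infimum.} For $h>0$ let $T_h=\inf\{t>0:Z^*_t\le-h\}$, and let $e_h$ be the excursion above level $-h$ that straddles time $0$. Its interval is $(-\wh T_h,T_h)$, its entry point is $\wh H(h)$, and its exit point is $H(h)$. Let $Y^h$ be the forward path up to the point $H(h)$; it is the trivial path if $h\le0$. We have $H(h)=Y_{T_h}$ unless $-h=Z_{t-}$ for a jump time $t$. Hence
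\begin{equation}\label{eq:aeh}
\text{for Lebesgue-almost every $h$, almost surely,}\quad H(h)=Y_{T_h}\ \text{ and }\ \wh H(h)=\wh Y_{\wh T_h}.
\end{equation}

Let $\Bcal$ be the set of $h>0$ such that $T_h$ is a local minimum of level $-h$ followed by a bounded excursion $f_h$ above $-h$. Let $Y^{h,+}$ denote the increments of $Y$ after $f_h$. We use classical fluctuation theory in the following form. There are a $\sigma$-finite measure $n$ on excursions, a constant $\delta\ge0$ and a random measure $\ell$ on $(0,\infty)$, depending only on the forward process, such that for $\Phi\ge0$,
\begin{equation}\label{eq:comp}
\Eb\Big[\sum_{h\in\Bcal}\Phi(h,Y^h,f_h,Y^{h,+})\Big]=\Eb\Big[\int\ell(\dd h)\int n(\dd f)\,\Phi(h,Y^h,f,Y')\Big],
\end{equation}
where $Y'$ is an independent copy of the forward process. Moreover,
\begin{equation}\label{eq:creep}
\one_{\{H^Z(h)=-h\}}\dd h=\delta\,\ell(\dd h),\qquad\text{and if $\delta=0$ then }\Pb(H^Z(h)=-h)=0\text{ for all }h>0.
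\end{equation}
The measure $n$ is carried by $\{u=0\}$, and $n(|\Delta f|>\eps)<\infty$ for all $\eps>0$.

Here is how these statements arise. Suppose first that $0$ is regular for $(-\infty,0)$. Let $L$ be the local time of $Z$ at its infimum, and let $\ell$ be the image of $\dd L_t$ under $t\mapsto-Z_t$. Then \eqref{eq:comp} is the compensation formula for the excursions of $Y$ away from the ladder times, terminal jump included; see \cite[Chapters IV and VI]{Ber} and \cite{Mai}. The sizes of these excursions are jumps of the possibly killed L\'evy process $Y\circ L^{-1}$, which gives the finiteness of $n(|\Delta f|>\eps)$. The set $\{h:H^Z(h)=-h\}$ is the closed range of the strictly increasing subordinator $-Z\circ L^{-1}$, and $\delta$ is its drift. So \eqref{eq:creep} consists of the formula for the Lebesgue measure of this range, and of Kesten's theorem that a driftless subordinator misses any fixed point \cite[Section III.2]{Ber}.

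If $0$ is irregular for $(-\infty,0)$, the ladder times are discrete and are downward jump times. We take for $\ell$ the counting measure of the ladder depths, for $n$ the law of the path up to the first ladder time (when finite), and $\delta=0$. Then \eqref{eq:comp} is the strong Markov property, and \eqref{eq:creep} follows from \eqref{eq:diffuse} and the Mecke formula.

The backward process provides $\wh\ell$, $\wh\delta$ and $\wh n$. We read the excursions under $\wh n$ in the original direction of time, so that $\wh n$ is carried by $\{v=0\}$.

\section{Spatial growth-fragmentation processes}\label{sec:GF}

A \emph{cell} is a c\`adl\`ag path $\Xi:[0,\zeta)\to\R^k\setminus\{0\}$ together with a set of its jump times, called \emph{births}. We require that only finitely many births have jumps larger than any $\eps>0$. Let $(P_s)$ be a probability kernel, where $P_s$ is the law of a cell started from $s$.

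The \emph{cell system} driven by $P$ and started from $s$ is indexed by the finite sequences $w$ of positive integers. The Eve cell $\Xi_\varnothing$ has law $P_s$ and birth time $b_\varnothing=0$. Rank the births $r_1,r_2,\dots$ of a cell $\Xi_w$ by decreasing norm of the jump, with ties broken by time. The daughter $wj$ is born at time $b_{wj}=b_w+r_j$ with size $\Xi_w(r_j-)-\Xi_w(r_j)$, so that size is conserved. Given the generations up to that of $w$, the cells of the next generation are independent, each with the law $P_{s'}$ corresponding to its initial size $s'$. The \emph{spatial growth-fragmentation} is the process of multisets
\[
\{\!\{\Xi_w(a-b_w):\ b_w\le a<b_w+\zeta_w\}\!\},\qquad a\ge0 .
\]
When every jump is a birth, this is the construction of \cite[Section 3.1]{DP}. Allowing other jumps is familiar from \cite{Ber17}, where positive jumps are not births.

\section{The growth-fragmentation embedded in L\'evy excursions}\label{sec:exc}

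\subsection{Slicing excursions with hyperplanes}\label{sec:slicing}

We first follow the excursion that straddles a given time. Let $a_0\le a<Z^*_t$ be such that the component of $\{Z^*>a_0\}$ containing $t$ is bounded. For $b\in[a_0,a]$, let $(\sigma_b,\tau_b)$ and $S(b)$ be the interval and the size of the excursion above $b$ that straddles $t$. The next two statements hold almost surely for all such $t,a_0,a$ at once.

\begin{Lem}\label{lem:line}
The function $S$ is c\`adl\`ag. If the excursion at level $b>a_0$ is a child of a split at level $b$, with children $f',f''$, then $S(b-)=\Delta f'+\Delta f''$. In the regular case, $S$ is continuous at all other levels.
\end{Lem}

\begin{proof}
We discuss exit points; entry points are symmetric. If $Z_{\tau_b-}>b$, then $\inf_{[t,\tau_b)}Z^*>b$, so the exit point does not move when $b$ increases slightly. Otherwise $Z_{\tau_b-}=b$, and as $c\downarrow b$ we have $\tau_c<\tau_b$ and $\tau_c\to\tau_b$. The exit points then converge to $Y_{\tau_b-}$, which is the exit point at level $b$. So $S$ is right-continuous.

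As $c\uparrow b$, we have $\sigma_c\uparrow\sigma$ and $\tau_c\downarrow\tau$, with $Z^*\ge b$ on $(\sigma,\tau)$. The exit points converge to $Y_\tau$. This is clear if $\tau_c>\tau$ for all $c<b$, and otherwise it follows from $Z_{\tau-}\ge b>c$. Likewise the entry points converge to $Y_{\sigma-}$. Thus $S(b-)$ exists, and $Z_{\sigma-},Z_\tau\le b$.

Any point of $(\sigma,\tau)$ where $Z^*=b$ is a local minimum, so there is at most one. Hence $(\sigma,\tau)$ carries either a single excursion above $b$ or the two children of a split. The last of these has exit point $Y_\tau$, unless $Y$ jumps at $\tau$ and $Z_{\tau-}=b$. This exception is ruled out by Lemma \ref{lem:generic}(b) when there is a split, and by Lemma \ref{lem:generic}(d) in the regular case. The same holds on the left. Since two children meet at a single point of height $b$, their sizes add up to $S(b-)$.
\end{proof}

\begin{Prop}\label{prop:loop}
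The function $S$ is bounded away from $0$.
\end{Prop}

\begin{proof}
Every excursion interval contains a rational time, so by stationarity we may take $t=0$. Fix $h_0>0$ and $K<\infty$, and let $Q\subset(h_0,\infty)$ be a countable dense set of values satisfying \eqref{eq:aeh}. For $h\in Q$ put $D_h=Y_{T_h}-\wh Y_{\wh T_h}$. If $\Delta e_h=(x,u,v)$, then $D_h=(x,u-v)$, so $|D_h|\le\sqrt2\,|\Delta e_h|$. As $h\mapsto\Delta e_h$ is left-continuous, it suffices to show that
\[
\pi_\eps:=\Pb\big(\exists h\in Q:\ T_h+\wh T_h\le K,\ |D_h|<\eps\big)\longrightarrow0\qquad\text{as }\eps\downarrow0 .
\]

The idea is that an almost closed excursion, with its two halves exchanged, lets $Y$ come back close to $0$. Let $\mathbf t$ be an independent standard exponential time, let $U$ be the law of $Y_{\mathbf t}$, and let $B_\eps$ be the open ball of radius $\eps$ about $0$. Put $Y'_r=Y_{(\mathbf t-r)-}-Y_{\mathbf t}$ for $r<\mathbf t$, with passage times $T'_h$. For $h\in Q$ and $F,g\ge0$,
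\begin{multline}\label{eq:twosided}
\Eb\big[F(Y_{\cdot\wedge T_h},Y'_{\cdot\wedge T'_h})\,g(Y_{\mathbf t});\ T_h+T'_h<\mathbf t\big]\\
=\Eb\Big[\mathrm e^{-T_h-\wh T_h}F(Y_{\cdot\wedge T_h},\wh Y_{\cdot\wedge\wh T_h})\int U(\dd y)\,g(D_h+y)\Big].
\end{multline}
Indeed, on $\{T_h<\mathbf t\}$ the path after $T_h$ is a fresh copy of $Y$ killed at rate $1$. Read backwards, it is a copy of $\wh Y$ killed at rate $1$, to which we apply the strong Markov property at $\wh T_h$. The remaining middle piece has displacement law $U$.

Take $h_1<\dots<h_k$ in $Q$. Let $A_j$ be the event that $j$ is the first index with $|D_{h_j}|<\eps$ and that $T_{h_j}+\wh T_{h_j}\le K$. It depends only on the two paths stopped at $T_{h_j}$ and $\wh T_{h_j}$. Apply \eqref{eq:twosided} with $h=h_j$, $F=\one_{A_j}$ and $g=\one_{B_{2\eps}}$. The events on the left are disjoint and contained in $\{\mathbf t>T_{h_0}\}$. Summing over $j$ and letting the finite set increase to $Q$, we get
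\[
\mathrm e^{-K}\pi_\eps\,U(B_\eps)\le\Pb(\mathbf t>T_{h_0},\,|Y_{\mathbf t}|<2\eps)\le\Eb[\mathrm e^{-\eta_\eps}]\,U(B_{4\eps}),
\]
where $\eta_\eps=\inf\{r\ge T_{h_0}:|Y_r|<2\eps\}$.

By the strong Markov property at its entrance time, any open ball of radius $\eps/2$ has $U$-measure at most $U(B_\eps)$. Hence $U(B_{4\eps})\le C_dU(B_\eps)$ with $U(B_\eps)>0$, and $\pi_\eps\le C_d\,\mathrm e^K\Eb[\mathrm e^{-\eta_\eps}]$. As $\eps\downarrow0$, $\eta_\eps$ increases to some $\eta\ge T_{h_0}>0$. On $\{\eta<\infty\}$, quasi-left-continuity gives $Y_\eta=0$. By \textbf{(H)}, $\eta=\infty$ almost surely, so $\pi_\eps\to0$.
\end{proof}

\noindent\textbf{The cells.} By \eqref{eq:n}, the preceding pathwise properties hold for $\n_+$-almost every excursion $e$. Fix such an $e$. A \emph{sub-excursion} is an excursion of $e$ above some level $a\ge0$, considered together with that level. Its \emph{ancestors} are the sub-excursions at levels $b\le a$ whose intervals contain its own. We record two elementary facts.

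First, each coordinate of a size is bounded by the oscillation of the path between the entry and exit points. So among sub-excursions with disjoint intervals, only finitely many have size of norm greater than $\eps$. This justifies our rankings.

Second, if neither of two sub-excursions is an ancestor of the other, then they descend from the two children of one split. That split is the time at which $Z^*$ is minimal between them.

At each split, call \emph{major} the child whose size has the larger norm (the left one in case of a tie), and call the other one \emph{minor}. The \emph{generation} of a sub-excursion is the number of minor children among its ancestors, itself included. This number is finite. Indeed, by Lemma \ref{lem:line}, each minor ancestor, at level $b$ say, produces a jump of the c\`adl\`ag function $S$ of norm at least $|S(b)|$. By Proposition \ref{prop:loop}, $\inf|S|>0$.

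Let $f$ be $e$ or a minor child, at level $b$, and consider its descendants of the same generation. By the second fact they form a chain, with one element at each level of an interval starting at $b$. This interval is open on the right: if $S(a)\ne0$, then $|S(c)-S(c-)|<|S(c)|$ for all $c$ slightly larger than $a$. Write the interval as $[b,b+\zeta)$, and let $\Xi(r)$ be the size of the element at level $b+r$. Call $r$ a birth if that element is the major child of a split at level $b+r$. We obtain a cell, the \emph{locally largest cell} of $f$. It depends only on the excursion $f$.

By Lemma \ref{lem:line}, the minor child at a birth $r$ has size $\Xi(r-)-\Xi(r)\ne0$, and in the regular case every jump is a birth. The minor child starts a daughter cell. We label the cells as in Section \ref{sec:GF}, and write $f_w$ for the excursion that starts the cell $w$. Since generations are finite, every sub-excursion belongs to exactly one cell. Therefore, for all $a\ge0$,
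\begin{equation}\label{eq:exhaust}
\{\!\{\Delta e^a_i,\ i\ge1\}\!\}=\{\!\{\Xi_w(a-b_w):\ b_w\le a<b_w+\zeta_w\}\!\}.
\end{equation}
All these objects are measurable, since they can be read from the excursions that straddle rational times.

\subsection{The excursion measure}

\noindent\textbf{Bismut's description.} Suppose that $Y$ determines, in a way that commutes with time shifts, a countable family of bounded intervals $J$, each with a reference time $t_J$ and a weight $\Phi_J\ge0$. Then
\begin{equation}\label{eq:mt}
\Eb\Big[\sum_J\one_{\{t_J\in[0,1]\}}\Phi_J\Big]=\Eb\Big[\sum_J\one_{\{0\in J\}}\frac{\Phi_J}{|J|}\Big].
\end{equation}
To see this, insert $1=|J|^{-1}\int_J\dd t$ on the left, recentre $Y$ at time $t$, and integrate over $t$. The identity persists if the family depends on a level which is integrated against Lebesgue measure, because recentring only translates that level. In particular,
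\begin{equation}\label{eq:bismut}
\n_+(F)=\int_0^\infty\dd h\;\Eb\Big[\frac{F(e_h)}{R(e_h)}\Big].
\end{equation}

\noindent\textbf{Disintegration.} Define
\[
M(F)=\Eb\Big[\int\ell(\dd h)\frac{F(e_h)}{R(e_h)}\Big],\qquad
\wh M(F)=\Eb\Big[\int\wh\ell(\dd h)\frac{F(e_h)}{R(e_h)}\Big].
\]
The next result shows that the law of an excursion given its size is the same whether it is found above a fixed level, to the left of a split, or to the right of a split.

\begin{Prop}\label{prop:dis}
The measure $\ell$ can be normalised so that $M=\wh n$ and $\wh M=n$. The images $\nu,\mu,\wh\mu$ of $\n_+,n,\wh n$ under $\Delta$ are $\sigma$-finite and do not charge $0$. There is a single probability kernel $(\gamma_s)$ which disintegrates all three measures $\n_+,n,\wh n$ over the size.
\end{Prop}

\begin{proof}
Let $\Gamma$ be the mean measure of the pairs of children $(f',f'')$ of the splits in $[0,1]$. Apply \eqref{eq:mt} to the intervals of the left children, and then \eqref{eq:comp} conditionally on the backward process. This gives
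\[
\Gamma(F\otimes G)=\Eb\Big[\sum_{h\in\Bcal}\frac{F(e_h)}{R(e_h)}G(f_h)\Big]=M(F)\,n(G).
\]
Using the right children instead, we get
\begin{equation}\label{eq:WH}
\Gamma=M\otimes n=\wh n\otimes\wh M .
\end{equation}

We check that $\Gamma\ne0$. As $Z$ is not monotone, the event $\{Z_1<0,\ Z_2>Z_1\}$ has positive probability, and on it there is a local minimum in $(0,2)$. Conditionally on this, with positive probability the height goes below its level both before time $0$ and after time $2$. So splits exist.

Splits whose two children both last longer than $\eps$ are at least $\eps$ apart. Hence $0<\Gamma(A\times A)<\infty$ for $A=\{R>\eps\}$ and $\eps$ small. Evaluating \eqref{eq:WH} with one factor equal to $\one_A$ shows that $M=c\,\wh n$ and $\wh M=c\,n$ for one constant $c\in(0,\infty)$. Replacing $(\ell,n,\delta)$ by $(\ell/c,cn,c\delta)$ makes $c=1$.

By \eqref{eq:bismut} and \eqref{eq:creep},
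\begin{equation}\label{eq:boundary}
\one_{\{v=0\}}\,\n_+=\delta\,\wh n,\qquad\one_{\{u=0\}}\,\n_+=\wh\delta\,n .
\end{equation}
If $\delta=0$, then $n(v=0)=\wh M(v=0)=0$, by \eqref{eq:creep} and because $\wh\ell$ is independent of the forward process. Symmetrically, $\wh n(u=0)=0$ if $\wh\delta=0$.

By Proposition \ref{prop:loop} and \eqref{eq:WH}, none of the three measures charges $\{\Delta=0\}$. So $\mu$ and $\wh\mu$ are $\sigma$-finite, and by \eqref{eq:boundary} so is $\nu$ on $\{u=0\}$. An excursion with $u>\eps$ starts with an upward jump larger than $\eps$. Thus \eqref{eq:n} gives $\nu(\eps<u\le K)\le K\,\Pi(\{y:y_d>\eps\})<\infty$, and $\nu$ is $\sigma$-finite.

Now divide the space of sizes into four parts.
\begin{itemize}
\item On $\{u>0,v>0\}$, only $\n_+$ has mass.
\item On $\{u=0,v>0\}$, $\wh n$ vanishes and $\n_+=\wh\delta\,n$.
\item On $\{u>0,v=0\}$, $n$ vanishes and $\n_+=\delta\,\wh n$.
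\item On $\{u=v=0\}$, $\n_+=\wh\delta\,n=\delta\,\wh n$, and if $\delta\wh\delta=0$ then one of $n,\wh n$ vanishes.
\end{itemize}
On each part, the three measures are thus multiples of a single one. We disintegrate that one over the size to define $\gamma_s$.
\end{proof}

For $(\nu+\mu+\wh\mu)$-almost every $s$, the measure $\gamma_s$ is carried by excursions of size $s$ to which Section \ref{sec:slicing} applies. For these $s$, let $P_s$ be the law of the locally largest cell under $\gamma_s$. The other values of $s$ will play no role.

\subsection{A many-to-one formula}

For a sub-excursion $f$ of $e$, let $\lw$ be the part of $e$ before the entry point of $f$, read backwards and centred at that point. Let $\rw$ be the part after the exit point, centred at that point. For a split, use the entry point of $f'$ and the exit point of $f''$.

\begin{Prop}\label{prop:m21}
For $a>0$ and nonnegative measurable $\Phi$,
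\begin{equation}\label{eq:m1}
\n_+\Big[\sum_{f\text{ above }a}\Phi(f,\lw,\rw)\Big]=\int\n_+(\dd f)\,\Eb\big[\Phi(f,\wh Y^{a-u(f)},Y^{a-v(f)})\big].
\end{equation}
Moreover, with $a$ now denoting the level of the split,
\begin{multline}\label{eq:m2}
\n_+\Big[\sum_{\text{splits}}\Phi(a,f',f'',\lw,\rw)\Big]\\
=\int_0^\infty\dd a\iint\wh n(\dd f')\,n(\dd f'')\,\Eb\big[\Phi(a,f',f'',\wh Y^{a-u(f')},Y^{a-v(f'')})\big].
\end{multline}
\end{Prop}

\begin{proof}
Apply \eqref{eq:mt} to the intervals of the excursions $f$, with the starting time of $e$ as reference time. The left side of \eqref{eq:m1} becomes
\[
\int_0^\infty\dd h\;\Eb\big[\Phi(e_h,\lw,\rw)/R(e_h)\big],
\]
where $\lw,\rw$ are the parts of $e_{h+a}$ outside $e_h$. By \eqref{eq:aeh} and the strong Markov property, for almost every $h$ the paths beyond the entry and exit points of $e_h$ are fresh independent copies of $\wh Y$ and $Y$. They start at heights $a-u(e_h)$ and $a-v(e_h)$ relative to the level of $e_{h+a}$, and are stopped at their first points at or below that level. Now \eqref{eq:bismut} gives \eqref{eq:m1}.

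In the same way, \eqref{eq:mt} applied to the left children turns the left side of \eqref{eq:m2} into
\[
\int_0^\infty\dd a\;\Eb\Big[\sum_{h\in\Bcal}\Phi(a,e_h,f_h,\lw,\rw)/R(e_h)\Big].
\]
Condition on the forward process, which determines the countable set $\Bcal$. For $h\in\Bcal$, Lemma \ref{lem:generic}(b) gives $\wh H(h)=\wh Y_{\wh T_h}$. So the backward path beyond that point is a fresh copy of $\wh Y$. Then apply \eqref{eq:comp}. It makes the path after $f_h$ a fresh copy of $Y$, and integrates $(e_h,f_h)$ against $M\otimes n=\wh n\otimes n$.
\end{proof}

Define the \emph{outside} $o(f)$ of a sub-excursion $f$ as the data of its level, its size, and the two parts of $e$ before its entry point and after its exit point.

\begin{Cor}\label{cor:resample}
Let $\mathcal C$ be the family of excursions above a fixed level $a>0$, or that of left children, or that of right children. For nonnegative measurable $\phi$ and $F$,
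\[
\n_+\Big[\sum_{f\in\mathcal C}\phi(o(f))F(f)\Big]=\n_+\Big[\sum_{f\in\mathcal C}\phi(o(f))\,\gamma_{\Delta f}(F)\Big].
\]
\end{Cor}

\begin{proof}
On the right side of \eqref{eq:m1}, $o(f)$ depends on $f$ only through $\Delta f$, and so does the existence of the two passage points. On the right side of \eqref{eq:m2}, the same is true of $o(f')$ as a function of $f'$, and of $o(f'')$ as a function of $f''$. The claim follows because $(\gamma_s)$ disintegrates each of $\n_+$, $\wh n$ and $n$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:spine}}

The outside $o(f)$ determines the sizes, the order and the ancestral relations of all sub-excursions that are not strict descendants of $f$. It also determines the full paths of those whose intervals are disjoint from that of $f$. All the $\sigma$-fields below contain the initial size $\Delta e$, so conditioning under $\n_+$ is legitimate.

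\medskip
\noindent\textbf{The cell system.} Let $\mathcal F_k$ be generated by the cells of generations at most $k$, and fix a label $w$ of generation $k+1$. The existence and the size of $f_w$ are $\mathcal F_k$-measurable.

Whether a given child $f$ equals $f_w$ is decided by $o(f)$. Indeed, this depends only on the sizes along the cells of generations at most $k$ and on the sizes of their minor children, and no strict descendant of $f_w$ is involved. On the event $\{f=f_w\}$, the outside $o(f)$ determines all cells of generations at most $k$. It also determines the excursions $f_{w'}$ for the other labels $w'$ of generation $k+1$.

Add the identities of Corollary \ref{cor:resample} for left and right children. We find that, given $\mathcal F_k$ and all these $f_{w'}$, the excursion $f_w$ has law $\gamma_{\Delta f_w}$. For distinct labels $w_1,\dots,w_j$ of generation $k+1$, on the event that they all exist, we may therefore replace the factors one at a time to get
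\[
\n_+\Big[\prod_{i\le j}F_i(f_{w_i})\,\Big|\,\mathcal F_k\Big]=\prod_{i\le j}\gamma_{\Delta f_{w_i}}(F_i).
\]
Since $\Xi_w$ is the locally largest cell of $f_w$, the cells of generation $k+1$ are conditionally independent with laws $P_{\Delta f_w}$. So under $\n_+$ the cells form the cell system driven by $P$ with initial measure $\nu$. Disintegrating over the initial size and using \eqref{eq:exhaust} proves Theorem \ref{thm:main}(i). The claim on jumps in the regular case was shown in Section \ref{sec:slicing}.

\medskip
\noindent\textbf{The branching property.} If $f$ is an excursion above $a$, then $o(f)$ determines its rank $i$, the variables generating $\Gcal_a$, and the excursions $e_j^a$, $j\ne i$. The same argument, with the first case of Corollary \ref{cor:resample}, shows that the $e_i^a$ are independent given $\Gcal_a$, with laws $\gamma_{\Delta e_i^a}$. The past of the cell through $e_i^a$ is $\Gcal_a$-measurable, and its future is the locally largest cell of $e^a_i$. This proves Theorem \ref{thm:main}(ii).

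\medskip
\noindent\textbf{The spine and the splitting rates.} On the right side of \eqref{eq:m1}, the ancestor of $f$ at level $a-b$ has size $\Sigma_{\Delta f}(b)$. This gives the first formula of Theorem \ref{thm:spine}. The second is \eqref{eq:m2} for a function of $(a,\Delta f',\Delta f'')$, since $\Delta f'+\Delta f''$ has depths $u(f')$ and $v(f'')$. \qed

\section{Brownian and stable heights}\label{sec:ex}

\subsection{Proof of Theorem \ref{thm:BM}}

Here \textbf{(H)} holds because $Y_t$ has a density, and we are in the regular case. Compare \eqref{eq:bismut} with Bismut's description of It\^o's measure \cite[Theorem XII.4.7]{RY}. It shows that under $\n_+$ the height follows It\^o's measure $\int\Pi_r\,\dd r/(2\sqrt{2\pi r^3})$, and that $X$ runs independently for the same duration. Put $\mathbb B^x_r=p_r(x)\Pb_r^{0\to x}$ and
\[
\n^x=\int_0^\infty\frac{\dd r}{2\sqrt{2\pi r^3}}\;\mathbb B_r^x\otimes\Pi_r .
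\]
Then $\n_+=\int\n^x\,\dd x$, the measure $\n^x$ has mass $\varrho(x)$, and $\n^x=\varrho(x)\gamma_x$ for $x\in E$. By \eqref{eq:boundary}, $n$ and $\wh n$ are multiples of $\n_+$. Our task is to pass from almost every $x$ to every $x\in E$.

\medskip
\noindent\textbf{The many-to-one formula for a fixed endpoint.} Let $V_a=H^X(a)-\wh H^X(a)$. This is the left-continuous version of a sum of two independent copies of $X$, each subordinated by Brownian passage times. It is thus a L\'evy process with exponent $2\sqrt{2\Psi}$ and L\'evy density $4\varrho$. In particular $\varrho<\infty$ almost everywhere. Also $V_a$ has a density for $a>0$.

Fix $0<\sigma<\tau<r$. The finite-dimensional densities of $\mathbb B^x_r$ are products of the $p_t$, so for every $x$ this measure can be described as follows. The increments outside $[\sigma,\tau]$ are those of $X$. Given that they sum to $y$, the increments inside $[\sigma,\tau]$ follow $\mathbb B^{x-y}_{\tau-\sigma}$. Use this conditionally on the height, and then apply Proposition \ref{prop:m21} to functionals of the height alone. For every $x$ we obtain
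\begin{align}
\n^x\Big[\sum_{f\text{ above }a}\Phi(f,\lw,\rw)\Big]&=\Eb\Big[\int\n^{x-V_a}(\dd f)\,\Phi(f,\wh Y^a,Y^a)\Big],\label{eq:x1}\\
\n^x\Big[\sum_{\text{splits}}\Phi(a,f',f'',\lw,\rw)\Big]&=c\int_0^\infty\!\dd a\,\Eb\Big[\iint\n_+(\dd f')\,\n^{x-V_a-\Delta f'}(\dd f'')\,\Phi(a,f',f'',\wh Y^a,Y^a)\Big],\nonumber
\end{align}
for a constant $c$. The second formula also holds with the roles of $f'$ and $f''$ exchanged in the integrating measures. Since $V_a$ has a density, only sizes in $E$ contribute to the inner integrals, and there $\n^y=\varrho(y)\gamma_y$. So Corollary \ref{cor:resample} holds under $\gamma_x$ for every $x\in E$.

In \eqref{eq:x1}, the ancestor of $f$ at level $b$ has size $x-(V_a-V_{a-b})$. By time reversal, this process has the law of $\Lambda$ under $\mathtt P_x$. This proves \eqref{eq:BMspine}, and the same identity with left side $\n^x[\,\cdots]$ for every $x$.

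\medskip
\noindent\textbf{Pathwise properties.} Lemma \ref{lem:generic}(a) concerns only the height. Given the duration, the countably many horizontal jump times are independent of the height. At a fixed time, a Brownian excursion is almost surely neither at a one-sided minimum nor at the level of a local minimum. So all of Lemma \ref{lem:generic}, and hence Lemma \ref{lem:line}, holds under $\gamma_x$.

For Proposition \ref{prop:loop}, set $\phi_a(x)=\mathtt E_x[\varrho(\Lambda_a);\ \inf_{b\le a}|\Lambda_b|=0]$. This is the $\n^x$-mean number of excursions above $a$ whose ancestors have sizes not bounded away from $0$. By Proposition \ref{prop:loop}, $\int\phi_a(x)\,\dd x=0$ for every $a>0$. As $\Lambda_\eps$ has a density, monotone convergence gives
\[
\phi_a(x)=\lim_{\eps\downarrow0}\mathtt E_x[\phi_{a-\eps}(\Lambda_\eps)]=0\qquad\text{for all }x\ne0 .
\]
Every sub-excursion has a descendant at a rational level, so Proposition \ref{prop:loop} holds under $\gamma_x$. The proof of Theorem \ref{thm:main} now applies to $\gamma_x$, for each $x\in E$.

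\medskip
\noindent\textbf{The cell process.} The jump measure of $\Lambda$ has a density, so ties between children do not occur. Hence $e_i^a$ belongs to the Eve cell if and only if $|S^a_i(b)|\ge|S^a_i(b)-S^a_i(b-)|$ for all $b\le a$. Inserting this condition in \eqref{eq:BMspine} gives \eqref{eq:cell}. This formula displays $\Xi$ as a Doob transform of a killed L\'evy process, so $\Xi$ is Markov.

If $\varrho>0$ almost everywhere, then \eqref{eq:BMspine} gives $\gamma_x[\sum_i1/\varrho(\Delta e_i^a)]=1/\varrho(x)$ for all $x\in E$. The martingale property then follows from the branching property. Finally, if $X$ is strictly $\alpha$-stable, then $\sqrt\Psi$ is homogeneous of degree $\frac\alpha2$ and $\varrho(\lambda x)=\lambda^{-(d-1+\alpha/2)}\varrho(x)$. The self-similarity of $\Xi$ follows from \eqref{eq:cell}. \qed

\subsection{Proof of Proposition \ref{prop:stable}}

(i) Let $\alpha$ be the index of $Y$, and let $\theta_\lambda$ multiply space by $\lambda$ and time by $\lambda^\alpha$. This map multiplies $\n_+$ and $\Gamma=\wh n\otimes n$ by powers of $\lambda$, hence also $n$ and $\wh n$. Each of the four measures disintegrated in Proposition \ref{prop:dis} is therefore a product measure in the coordinates $(|\Delta f|,\theta_{1/|\Delta f|}f)$. Disintegrate the second factor over the direction of the size, and extend by scaling. Then $\gamma_{\lambda s}$ is the image of $\gamma_s$ under $\theta_\lambda$. The rule defining the cells is scale invariant, and $\theta_\lambda$ multiplies both levels and sizes by $\lambda$. So the index is $1$.

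\smallskip
(ii) The height does not creep, so $u,v>0$ almost everywhere under $\n_+$. Let $m>0$ be the infimum of $Z^*$ over the open interval of $e$. By Lemma \ref{lem:generic}(d) it is attained at a split. The multiset of horizontal displacements equals $\{\!\{x\}\!\}$ at all levels below $m$, and has two elements at level $m$.

Suppose that this process were time-homogeneous Markov with $\sigma$-finite initial law. Then the holding time $m$ would be exponential given $x$. By isotropy and scaling, its rate would be $c/|x|$ with $c>0$, and the initial law would be finite on annuli. Hence
\[
\n_+(m\ge a,\ 1\le|x|\le2)\le C\mathrm e^{-ca/2}.
\]
On the other hand, for $a\ge1$ consider the excursions that behave as follows.
\begin{itemize}
\item They start with a jump from depth $u\le a$ to a point $y$ of height in $[2a,3a]$ and horizontal norm at most $a$. By \eqref{eq:n}, the rate of this is of order $a^{1-\alpha}$.
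\item They first leave the ball of radius $a$ about $y$ by a jump to a point of height in $[-a,0]$ with $1\le|x|\le2$. The mean exit time is of order $a^\alpha$, the jump density is at least of order $a^{-d-\alpha}$, and the target has volume of order $a$. By the compensation formula, this has probability at least of order $a^{1-d}$.
\end{itemize}
These excursions satisfy $m\ge a$. So $\n_+(m\ge a,\ 1\le|x|\le2)\ge c'a^{2-d-\alpha}$ with $c'>0$, a contradiction. \qed

\end{document}
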